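# Heavy resonances of arbitrary spin and the electroweak effective theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-energy constants (LECs) of the electroweak effective theory have been matched to resonances with spin $J\le1$ and one fermion generation. We extend the tree-level matching to any number of resonances of any spin, and to any number of generations, for the next-to-leading order operators without field strengths or custodial spurions. Under explicit short-distance conditions we determine exactly which four-fermion LECs can occur. They are those of scalar and minimally coupled vector exchange, and they fill a strictly smaller cone if the amplitudes are Regge-soft. We also obtain an optimal inequality between the two-fermion, bosonic and four-fermion LECs. Finally, a vector that is the lightest state coupled to a chiral fermion pair, with partial width $\Gamma$, satisfies $3\Gamma/M^3\le(12\ln2-15/2)/\Lambda^2$, where $\Lambda$ is the contact-interaction scale. The constant is optimal.

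## 1 Introduction

No particle beyond the Standard Model (SM) has appeared at the LHC, so new states are probably separated from the electroweak scale by a mass gap. Their effects are then carried by the low-energy constants (LECs) of an effective theory. We use the electroweak effective theory (EWET), in which the symmetry is realized non-linearly and the Higgs is a singlet.

Rosell, Krause, Pich, Santos and Sanz-Cillero [1–3] obtained the next-to-leading order (NLO) LECs by integrating out resonances with $J\le1$, for one generation. They used oblique parameters and contact-interaction limits to estimate the resonance scale. Later work sharpened the bosonic predictions [4] and the oblique bounds [5]. A strongly coupled sector, however, is expected to contain towers of all spins. These could change both the pattern of LECs and their relation to the masses.

Dispersion relations give access to such towers. They are a standard way of matching the four-Goldstone couplings of QCD [6]. The allowed region of the corresponding electroweak couplings is known [7], and in the custodial case it is filled by spins 0 and 1. For four-fermion operators there are sum rules for elastic amplitudes [8,9]. There are also sign and flavor inequalities [10,11], which rest on high-energy conditions that leave only spins 0 and 1. These are necessary conditions on part of the operator basis.

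Here we obtain four results: the matching for any spin, necessary and sufficient conditions on the full four-fermion basis, an optimal bound on two-fermion LECs, and an optimal mass bound. The first is an application of standard dispersive methods. To our knowledge the other three are new. We borrow the convex-cone viewpoint from Ref. [12], and the crossing constraints and degenerate spin towers from Refs. [13,14]. The analogue of our mass bound for the $\rho\pi\pi$ coupling was studied numerically in Ref. [14].

## 2 Low energies: the effective theory and its amplitudes

We follow the conventions of Ref. [3], with these specifications:

1. *Particle content:* the scalars $\varphi^{1,2,3}$ and $h$, and $N$ Dirac fermions $f_i$, grouped in doublets $\xi$. The index $i$ includes generation, isospin and color, for quarks and leptons.
2. *Symmetries:* custodial $SU(2)$, color and fermion number. No flavor symmetry is assumed.
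3. *Approximations:* we work at tree level and neglect the SM masses, gauge couplings, Yukawa couplings and Higgs potential. The LECs are evaluated at $h=0$.

We consider the NLO operators without field strengths or the custodial spurion. For one quark doublet these are 22 of the 38 operators of Ref. [1].

**Bosonic operators.** These are

$$\mathcal O_4=\langle u_\mu u_\nu\rangle\langle u^\mu u^\nu\rangle,\qquad \mathcal O_5=\langle u_\mu u^\mu\rangle^2,\qquad \mathcal O_6=\frac{(\partial h)^2}{v^2}\langle u_\mu u^\mu\rangle,$$

$$\mathcal O_7=\frac{\partial_\mu h\,\partial_\nu h}{v^2}\langle u^\mu u^\nu\rangle,\qquad \mathcal O_8=\frac{(\partial h)^4}{v^4},$$

with $\langle u_\mu u_\nu\rangle=2\,\partial_\mu\vec\varphi\cdot\partial_\nu\vec\varphi/v^2+\dots$ They give the following coefficients of $s^2/v^4$ in the forward amplitudes:

$$
\begin{array}{c|c|c|c|c|c}
12\to12&11\to11&1h\to1h&hh\to hh&11\to hh&+-\to+-\\\hline
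8\mathcal F_4&16(\mathcal F_4+\mathcal F_5)&2\mathcal F_7&4\mathcal F_8&2\mathcal F_6+\mathcal F_7&4(3\mathcal F_4+2\mathcal F_5)
\end{array}\tag{1}
$$

**Four-fermion operators.** Let $b_A$, $A=1,\dots,2N^2$, be a basis of Hermitian scalar and pseudoscalar bilinears. We take $\bar f_if_i$, $\bar f_i\,i\gamma_5f_i$ and the off-diagonal ones. Fierz identities remove the tensor operators and the products of a left and a right current. What remains is

$$
\mathcal L^{\psi^4}=-\frac12\sum_{\chi=L,R}C^\chi_{ki,lj}\,(\bar f_{\chi k}\gamma^\mu f_{\chi i})(\bar f_{\chi l}\gamma_\mu f_{\chi j})+\frac12\,Q_{AB}\,b_Ab_B .\tag{2}
$$

Here $C^\chi$ is symmetric under $i\leftrightarrow j$ and under $k\leftrightarrow l$, and $Q$ is real and symmetric.

For one chirality, the amplitude for $f_if_j\to f_kf_l$ is $-2s\,\Phi_{ki,lj}(t,u)$, where $t=(p_i-p_k)^2$ and

$$
\Phi_{ki,lj}(t,u)=\Phi_{lj,ki}(t,u)=\Phi_{li,kj}(u,t),\qquad \Phi(0,0)=2C^\chi .\tag{3}
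$$

For $f\bar f$ pairs of total helicity zero we use the states $|A\rangle$ defined by $\langle0|b_B|A\rangle=\sqrt s\,\delta_{AB}$. The crossed contraction vanishes at zero momentum transfer, so the forward amplitude for $A\to B$ is

$$
T_{AB}(s)=s\,Q_{AB}+O(s^2).\tag{4}
$$

**Two-fermion operators.** The amplitude for $|A\rangle$ to annihilate into scalars $p,q$ is $\sqrt s\,G^A_{pq}$, with

$$
G^A_{pq}=\text{constant}+\alpha^A_{pq}\,s+\beta^A_{pq}\,(t-u)+\dots\tag{5}
$$

The tensor $\alpha$ is symmetric in $p,q$ and contains $\mathcal F^{\psi^2}_{1,5,7}$. The tensor $\beta$ is antisymmetric and contains $\mathcal F_2^{\psi^2}$ and $\widetilde{\mathcal F}_2^{\psi^2}$. We shall need two operators explicitly:

$$\mathcal O_1^{\psi^2}=\bar\xi\xi\,\langle u_\mu u^\mu\rangle,\qquad \mathcal O_2^{\psi^2}=i\,\bar\xi\sigma^{\mu\nu}[u_\mu,u_\nu]\xi .$$

## 3 High energies: resonances of any spin

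We replace the resonance Lagrangian by three assumptions on the four-point amplitudes.

1. *Resonance exchange:* the amplitudes, stripped of spinor factors, are crossing symmetric. Their only singularities are simple poles at masses $M_R$ above a gap. Each residue is a sum over resonances of factorized couplings times Wigner functions. The number, spins and degeneracies of the resonances are arbitrary.

2. *Quantum numbers:* no resonance has fermion number $\pm2$, as in Ref. [1].

3. *Short-distance behavior,* with limits taken on large circles that avoid the poles:

   (a) Forward scalar amplitudes are $o(s^2)$.

   (b) $G^A_{pq}=o(s)$ at $u=0$.

   (c) The four-fermion amplitudes are sums of two parts. The first is the exchange of any number of vectors with couplings $V_\mu(J_L^\mu+J_R^\mu)$, where $J_\chi^\mu=\bar f_\chi\gamma^\mu g_\chi f_\chi$. The second satisfies assumption 1 by itself and is $o(s)$ at every fixed momentum transfer $\le0$.

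We call the vectors in the first part *elementary* and the resonances in the second part *soft*.

Conditions (a) and (b) are weaker than Froissart growth. Condition (c) covers renormalizable tree-level exchange, towers with Regge intercepts below one, and their combinations. Section 3.2 shows that some such condition is necessary.

### 3.1 Matching

We normalize the couplings through their pole terms. A boson of spin $J$ contributes

$$\frac{\mu_{pq}\mu_{p'q'}^*}{M_R^2-s}\ \text{ to forward } pq\to p'q',\qquad \frac{y_Ay_B^*}{M_R^2-s}\ \text{ to } T_{AB}/s,\qquad \frac{y_A\mu_{pq}^*P_J(\cos\theta)}{M_R^2-s}\ \text{ to } G^A_{pq}.$$

Bose symmetry gives $\mu_{qp}=(-1)^J\mu_{pq}$.

A fermion contributes $M_R\lambda^A_{pq}/(M_R^2-t)$ to $G^A_{pq}$ at $u=0$. Here $\lambda$ is the product of its two dimensionless couplings and of $d^J_{1/2,-1/2}(\pi)=\pm1$.

The poles of $\Phi$ involve the polynomials

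$$
D_J(z)={}_2F_1(1-J,J+2;1;z),\qquad d^J_{11}(\theta)=(1-z)D_J(z),\qquad z=\sin^2\tfrac\theta2,\quad J\ge1 .\tag{6}
$$

A boson contributes $g_{ki}(g^\dagger)_{lj}D_J(-u/M_R^2)/(M_R^2-t)$. By the first symmetry in (3) we may symmetrize in $g\leftrightarrow g^\dagger$. Writing $g=g_1+ig_2$ with $g_{1,2}$ Hermitian then gives $g_1\otimes g_1+g_2\otimes g_2$. We can therefore take every $g_\chi$ Hermitian.

**Result 1.** *Let sums run over all components of all multiplets. The bosonic LECs are*

$$
\begin{gathered}
\mathcal F_4=\frac{v^4}{4}\sum\frac{|\mu_{12}|^2}{M_R^6},\qquad
\mathcal F_4+\mathcal F_5=\frac{v^4}{8}\sum\frac{|\mu_{11}|^2}{M_R^6},\qquad
\mathcal F_7=v^4\sum\frac{|\mu_{1h}|^2}{M_R^6},\\
\mathcal F_6=\frac{v^4}{2}\sum\frac{\mu_{11}\mu_{hh}^*-[1-(-1)^J]\,|\mu_{1h}|^2}{M_R^6},\qquad
\mathcal F_8=\frac{v^4}{2}\sum\frac{|\mu_{hh}|^2}{M_R^6}.
\end{gathered}\tag{7}
$$

*The two-fermion LECs are the symmetric and antisymmetric parts of*

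$$
\alpha^A_{pq}-\beta^A_{pq}=\sum_{\rm bosons}\frac{y_A\,\mu^*_{qp}}{M_R^4}-\sum_{\rm fermions}\frac{\lambda^A_{pq}}{M_R^3}.\tag{8}
$$

*The four-fermion Lagrangian is*

$$
\mathcal L^{\psi^4}=-\sum_{\rm elem}\frac{(J_L+J_R)^2}{2M_R^2}-\sum_{\rm soft}\frac{J_L^2+J_R^2}{4M_R^2}+\sum_{\rm soft}\frac{|y_Ab_A|^2}{2M_R^2}.\tag{9}
$$

*Proof.* By 3(a), the $s^2$ coefficient of forward $pq\to p'q'$ scattering is

$$\sum\left(\mu_{pq}\mu^*_{p'q'}+\mu_{pq'}\mu^*_{p'q}\right)/M_R^6 .$$

Comparison with (1) gives (7).

At $u=0$ we have $t=-s$ and $\cos\theta=-1$. By 3(b), the slope of $G$ in $s$ is the sum of the slopes of its pole terms. This is (8).

By assumption 2, $\Phi$ has no $s$-channel poles and $T_{AB}$ has no $u$-channel poles. By 3(c), their soft parts obey unsubtracted dispersion relations:

$$
\Phi^{\rm soft}_{ki,lj}(t,u)=\sum_{\rm soft}\frac{g_{ki}\,g_{lj}\,D_J(-u/M_R^2)}{M_R^2-t},\qquad
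\frac{T^{\rm soft}_{AB}(s)}{s}=\sum_{\rm soft}\frac{y_Ay_B^*}{M_R^2-s}.\tag{10}
$$

Evaluating these at the origin and using (3) and (4) gives the last two terms of (9). The first term is ordinary vector exchange. ∎

For $|\mu_{12}|=G_VM_V^2/v^2$ and $|\mu_{11}|=\sqrt2\,c_dM_S^2/v^2$, Eq. (7) reproduces $\mathcal F_4=G_V^2/4M_V^2$ and $\mathcal F_4+\mathcal F_5=c_d^2/4M_S^2$ [2]. It also gives the spin-2 contributions to $\mathcal F_{6,7,8}$ left open in Ref. [4]. Equation (8) shows that fermions with $J\ge3/2$ enter in the same way as those with $J=1/2$.

In (9), the helicity-zero couplings of a soft resonance of any spin act as Yukawa couplings. This includes the tensor couplings of spin-1 fields used in Refs. [2,3]. Their exchange violates 3(c) unless it is completed by further states.

### 3.2 The pattern of four-fermion LECs

For a Hermitian matrix $H$, define $C^\chi[H]=C^\chi_{ki,lj}H_{ik}H_{jl}$.

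**Result 2.** *Let $N$ be arbitrary.*

*(i) The four-fermion LECs allowed by assumptions 1–3 are exactly those generated by scalars with Yukawa couplings and by elementary vectors.*

*(ii) If all resonances are soft, the allowed LECs are exactly those with*

$$
C^L[H]\ge0,\quad C^R[H]\ge0\quad\text{for all Hermitian }H,\qquad Q\ \text{positive semidefinite}.\tag{11}
$$

*Proof.* (i) In (9), a soft resonance has the same effect as two scalars with couplings ${\rm Re}\,y$ and ${\rm Im}\,y$, together with two elementary vectors with couplings $(g_L/\sqrt2,0)$ and $(0,g_R/\sqrt2)$. Conversely, elementary vectors are allowed by definition. Scalar exchange is bounded at high energy, so it is soft.

(ii) Equation (10) gives $C^\chi[H]=\sum({\rm tr}\,g_\chi H)^2/2M_R^2\ge0$, and shows that $Q$ is a Gram matrix.

Conversely, any $Q\ge0$ is obtained from scalars coupled along its eigenvectors. Given a non-negative form $C^\chi$, take

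$$
\Phi_{ki,lj}(t,u)=2C^\chi_{ki,lj}\,\frac{M^4}{(M^2-t)(M^2-u)} .\tag{12}
$$

This satisfies (3) and 3(c). Diagonalizing the form writes $C^\chi$ as a sum of terms $g_{ki}g_{lj}$ with $g$ Hermitian.

The angular dependence of the residue is $1/(1+z)=\sum_Jw_JD_J(z)$. Orthogonality and Rodrigues' formula read

$$\int_0^1(1-z)^2D_JD_{J'}\,dz=\frac{\delta_{JJ'}}{2J+1},\qquad (1-z)^2D_J=\frac{\partial_z^{J-1}\left[z^{J-1}(1-z)^{J+1}\right]}{(J-1)!}.$$

Integrating by parts, we find

$$
w_J=(2J+1)\int_0^1\frac{z^{J-1}(1-z)^{J+1}}{(1+z)^J}\,dz>0,\qquad w_1=12\ln2-\frac{15}{2}=0.81777\ldots\tag{13}
$$

Thus (12) also satisfies assumption 1. Using separate resonances for $C^L$, $C^R$ and $Q$ completes the construction. If the LECs are invariant under a symmetry, the eigenvectors form complete multiplets. ∎

The degenerate tower is not essential here. In units $M=1$, the kinematic factor in (12) can be replaced by

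$$\frac{6}{\pi^2\,tu}\left[1-\frac{\Gamma(1-t)\Gamma(1-u)}{\Gamma(1-t-u)}\right].$$

This has finitely many spins at each mass. Its residues are those of the open superstring, whose Legendre coefficients are non-negative [15]. Multiplying by $d^1_{11}$ gives non-negative $d^J_{11}$ coefficients, because only squares of Clebsch–Gordan coefficients appear.

**One quark doublet.** In the basis of Ref. [3], define

$$a=-\left(\mathcal F_7^{\psi^4}+\mathcal F_8^{\psi^4}\mp\widetilde{\mathcal F}_2^{\psi^4}\right),\qquad b=-\left(\mathcal F_5^{\psi^4}+\mathcal F_6^{\psi^4}\mp\widetilde{\mathcal F}_1^{\psi^4}\right),$$

with the upper sign for $\chi=L$. Then $C^\chi=a(1+X_2X_3)+b(X_2+X_3)$, where $X_2$ and $X_3$ exchange the isospin and color indices.

Consider the isospin and color representations $(1,1)$, $(3,1)$, $(1,8)$ and $(3,8)$, in this order. The form $C^\chi[H]$ has eigenvalues $7a+5b$, $a+3b$, $a+2b$ and $a$ on them. Elementary vectors in these representations give $(a,b)\propto(1,0)$, $(-1,2)$, $(-1,3)$ and $(7,-5)$. The exact ranges are therefore

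$$
\begin{aligned}
\text{general spectrum:}&\quad 2a+b\ge0,\quad 5a+7b\ge0;\\
\text{soft spectrum:}&\quad a\ge0,\quad a+3b\ge0 .
\end{aligned}\tag{14}
$$

Of the four single-vector patterns, only that of the singlet can be reproduced by a soft spectrum.

These conditions go beyond elastic positivity. Since $C^\chi=(a+b)(X_2+X_3)+a(1-X_2)(1-X_3)$, every elastic forward amplitude already has the required sign when $a\ge0$ and $a+b\ge0$. The point $(a,b)=(1,-1)$ passes that test but violates both lines of (14).

**Condition 3(c) cannot be dropped.** In units $M=1$, consider one flavor with

$$\Phi=\frac1{(1-t)(1-u)}-\frac{w_1}{1-t}-\frac{w_1}{1-u}.$$

By (13), its residues are positive and contain only $J\ge2$. The amplitude is bounded at fixed angle and is $O(s)$ at fixed $t$. Nevertheless $\Phi(0,0)=1-2w_1<0$, which Result 2 forbids.

### 3.3 A bound on the two-fermion LECs

Fix one fermion $f$ of definite flavor and color. Its terms in (2) include

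$$
-\frac{c_L}{2}(\bar f_L\gamma^\mu f_L)^2-\frac{c_R}{2}(\bar f_R\gamma^\mu f_R)^2+\frac{c_S}{2}(\bar ff)^2 .\tag{15}
$$

Let $\mathcal F^{\psi^2}_{1,2}$ be the flavor-diagonal LECs of its doublet.

**Result 3.** *Suppose also that there are no bosons of isospin 2 and no fermions of isospin 3/2, as in Ref. [1]. Then*

$$
\left(\mathcal F_1^{\psi^2}+\mathcal F_2^{\psi^2}\right)^2\le\left(3\mathcal F_4+2\mathcal F_5\right)\left(c_S+\sqrt{c_Lc_R}\right),\tag{16}
$$

*where $c_L$, $c_R$ and both factors on the right are non-negative. All values of the five quantities $\mathcal F_1^{\psi^2}+\mathcal F_2^{\psi^2}$, $3\mathcal F_4+2\mathcal F_5$, $c_S$, $c_L$, $c_R$ that obey these conditions are attained.*

*Proof.* Let $f$ be the upper component of its doublet; otherwise exchange $\varphi^\pm$. In $f(p_1)\bar f(p_2)\to\varphi^-\varphi^+$, put $u=(p_1-p_+)^2$. The $t$ channel has isospin $3/2$, so no fermion contributes to (8).

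From $\gamma^\mu\gamma^\nu=g^{\mu\nu}-i\sigma^{\mu\nu}$ we have

$$\mathcal O_1^{\psi^2}-\mathcal O_2^{\psi^2}=2\,\bar\xi\gamma^\mu\gamma^\nu u_\mu u_\nu\xi .$$

The vertex of this operator is proportional to $(\gamma\cdot p_-)(\gamma\cdot p_+)$. Between on-shell spinors this equals $2p_1\cdot p_+=-u$.

At $u=0$ the two operators therefore contribute equally. For $b_A=\bar ff$, each gives $-2s/v^2$ times its LEC. Equation (8) and the Cauchy–Schwarz inequality yield

$$
\frac{4}{v^4}\left(\mathcal F_1^{\psi^2}+\mathcal F_2^{\psi^2}\right)^2=\left|\sum\frac{y_A\mu_{+-}^*}{M_R^4}\right|^2\le\sum\frac{|\mu_{+-}|^2}{M_R^6}\ \sum\frac{|y_A|^2}{M_R^2}.
$$

There are no $\varphi^+\varphi^+$ poles, so by (1) the first sum is $4(3\mathcal F_4+2\mathcal F_5)/v^4$. For the second sum, use (9) and the Fierz identity

$$(\bar f_L\gamma^\mu f_L)(\bar f_R\gamma_\mu f_R)=-\tfrac12\left[(\bar ff)^2+(\bar fi\gamma_5f)^2\right].$$

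With $g_{L,R}$ now denoting the diagonal couplings to $f$,

$$
\sum\frac{|y_A|^2}{M_R^2}=c_S-\sum_{\rm elem}\frac{g_Lg_R}{M_R^2}\le c_S+\sqrt{c_Lc_R},
$$

because $c_\chi\ge\sum_{\rm elem}g_\chi^2/M_R^2$. This proves (16).

For the converse, take one singlet elementary vector with $g_L=M\sqrt{c_L}$ and $g_R=-M\sqrt{c_R}$. The stated conditions say that the remaining $2\times2$ matrix of sums over $(y_A/M_R,\ \mu_{+-}/M_R^3)$ is positive semidefinite. Two singlet scalars reproduce any such matrix. ∎

## 4 Phenomenology

### 4.1 The resonance scale

As in Ref. [1], we write the first coefficient in (15) as $c_L/2=2\pi/\Lambda^2$. The partial width into $f_L\bar f_L$, for the fixed flavor and color, is $\Gamma_R=g_L^2M_R/[8\pi(2J+1)]$. Equation (9) becomes

$$
\frac1{\Lambda^2}=\sum_{\rm soft}\frac{(2J+1)\Gamma_R}{M_R^3}+\sum_{\rm elem}\frac{6\,\Gamma_R}{M_R^3}.\tag{17}
$$

This is the narrow-width form of the elastic sum rule of Refs. [8,9]. Every resonance thus obeys $M_R\ge\Lambda\sqrt{(2J+1)\Gamma_R/M_R}$. Crossing symmetry prevents a soft vector from saturating (17) alone, and for the lightest one the best possible bound can be found exactly.

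**Result 4.** *Let $M$ be the lowest mass among the resonances coupled to $f_L\bar f_L$. Let $\Gamma$ be the sum of the partial widths of the vectors with that mass. Then*

$$
\frac{3\Gamma}{M^3}\le\frac{12\ln2-15/2}{\Lambda^2},\qquad\text{and hence}\qquad M\ge1.915\,\Lambda\sqrt{\Gamma/M}.\tag{18}
$$

*The amplitude (12) gives equality in the first relation.*

The exchange of a single vector would give $M=2.449\,\Lambda\sqrt{\Gamma/M}$. Other resonances can lower that estimate by 22%, and no further.

### 4.2 Proof of the mass bound

Set $M=1$, $x=1/M_R^2\in(0,1]$ and $\bar x=1-x$. Define $\langle X\rangle=\sum_{\rm soft}g_L^2\,x\,X(x,J)$.

An elementary vector contributes half as much to the left side of (18) as to (17), and $1/2<w_1$. It is therefore enough to show that the soft vectors at $x=1$ carry at most a fraction $w_1$ of $\langle1\rangle$.

**Step 1: a crossing identity.** For $0\le\tau<1$, let $D(\tau)=D_J(x\tau)$ and $r(\tau)=1/(1+x\tau)$. For one flavor $\Phi$ is symmetric, so (10) gives

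$$\big\langle D(\tau)\,r(\tau')-D(\tau')\,r(\tau)\big\rangle=0 .$$

Put $\omega=2\int_0^1\frac{1-\tau}{1+\tau}\,d\tau=4\ln2-2$. Apply the following functionals to $\tau$ and $\tau'$, respectively:

$$
\ell_1[p]=3\int_0^1(1-\tau)^2p\,d\tau-w_1\,p(0),\qquad
\ell_2[p]=(1+23\omega)\,p(0)-46\int_0^1(1-\tau)\,p\,d\tau .
$$

Sums and integrals can be exchanged, since $|d^J_{11}|\le1$ implies $|D(\tau)|\le1/(1-\tau)$. We obtain

$$
w_1\langle1\rangle=\langle\Omega\rangle,\qquad \Omega(x,J)=w_1+\ell_1[D]\,\ell_2[r]-\ell_2[D]\,\ell_1[r].\tag{19}
$$

It remains to prove that $\Omega(1,1)=1$ and that $\Omega\ge0$ everywhere.

**Step 2: the form of $\Omega$.** Let $\rho=\tau(1-\tau)/(1+\tau)$, and define

$$Z(x)=\int_0^1\frac{\rho\,d\tau}{1+x\tau},\qquad m(x)=\frac1{Z(x)}\int_0^1\frac{\tau\rho\,d\tau}{1+x\tau}.$$

These satisfy $Z(x)(1+xm)=Z(0)$. Subtracting $1/(1+\tau)$ from $r$ gives

$$\ell_1[r]=3\bar xZ(1-m),\qquad \ell_2[r]=1-46\,\bar xZ .$$

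For $J=1$, we have $\ell_1[D]=1-w_1$ and $\ell_2[D]=23\omega-22<0$. Hence $\Omega(1,1)=1$. Using $Z(0)=\frac32-2\ln2$, we also get

$$\Omega(x,1)\ge1-46(1-w_1)Z(0)>0.04 .$$

For $J\ge2$, define $P(x)={}_2F_1(2-J,J+3;4;x)$ and $Y=x\bar xP'$. Term-by-term integration and Euler's transformation give

$$3\int_0^1(1-\tau)^2D\,d\tau={}_2F_1(1-J,J+2;4;x)=\bar xP,$$

$$2\int_0^1(1-\tau)D\,d\tau=\Big(1+\frac x3\,\partial_x\Big)(\bar xP)=\frac{(3-4x)P+Y}{3}.$$

Substituting into (19), we find $\Omega=\bar xZ\,(K_0+K_1P)$, with

$$
\begin{aligned}
K_0&=46w_1-(1-m)(3+69\omega-23Y),\\
K_1&=\frac{1+xm}{Z(0)}+23\,(1-2x-3m+4xm).
\end{aligned}\tag{20}
$$

**Step 3: bounds uniform in the spin.** We claim that, for all $J\ge2$,

$$
|P|\le1,\qquad Y\ge-0.43\ \text{ on }[0,1],\qquad Y\ge-\tfrac38\ \text{ on }[0.8,1].\tag{21}
$$

The polynomial $P$ is $P^{(3,1)}_{J-2}(1-2x)$, normalized to one at $x=0$. A Jacobi polynomial with $\alpha\ge\beta\ge-1/2$ has its largest modulus at that endpoint [16]. This gives $|P|\le1$.

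For $J=2$, $Y=0$. For $J=3$, $Y=-\frac32x\bar x\ge-\frac38$.

For $J\ge4$, put $L=J(J+1)\ge20$ and $E=L-6$. Then

$$Y=-\frac E4\,x\bar x\,W(x),\qquad W={}_2F_1(3-J,J+4;5;x)\propto P^{(4,2)}_{J-3}(1-2x).$$

With $x=\sin^2(\theta/2)$, the Jacobi form of the Wigner function gives

$$|Y|=\frac{6\,|d^J_{3,-1}(\theta)|}{xL}\sqrt{\frac{L-6}{L-2}}\le\frac6{xL}.$$

This proves the claims for $x\ge0.8$ and for $xL\ge14$.

For $xL<14$, write $W=\prod_n(1-x/x_n)$ with $0<x_1<x_2<\dots<1$. Its linear and quadratic Taylor coefficients give

$$\sum_n\frac1{x_n}=\frac{E-6}{5},\qquad \sum_n\frac1{x_n^2}=\frac{(E-6)(E+34)}{150}\le\frac{L^2}{125}.$$

If a second zero exists, it therefore satisfies $x_2L\ge\sqrt{250}>14$. So in this range $Y$ can be negative only for $x<x_1$.

There we apply $1-p\le e^{-p-p^2/2}$ to each factor of $\bar xW$. With $\zeta=Ex$ and $E\ge14$, this gives

$$-Y\le\frac\zeta4\exp\left[-\frac\zeta5-\frac{\zeta^2}{300}-\frac{\zeta}{5E}\Big(\frac{2\zeta}5-1\Big)\right].$$

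For $\zeta\le5/2$ the right side is at most $\frac\zeta4e^{-13\zeta/70}<0.40$. For $\zeta\ge5/2$ we drop the last term in the exponent. The maximum is then at $\zeta=\sqrt{375}-15$ and is below $0.428$. This proves (21).

**Step 4: positivity.** If $Z=\int d\sigma(\tau)/(1+x\tau)$ with $\sigma\ge0$, then $m=[Z(0)/Z-1]/x$ has a representation of the same form [17]. Hence $m$ is convex.

Elementary integration gives

$$Z'(0)=\tfrac43-2\ln2,\qquad Z(1)=3\ln2-2,\qquad Z'(1)=\tfrac{11}4-4\ln2 .$$

It follows that $m(0)=0.46577$, $m(1)=0.43131$ and $m'(1)=-0.02433$. A convex function lies between its tangent and its chord, so

$$m=m(1)+\vartheta\,\bar x,\qquad 0.0243\le\vartheta\le0.0345 .$$

Insert this and $Y\ge-0.43$ into (20). To the digits shown,

$$K_0\ge-0.0291+66.199\,\vartheta\bar x,\qquad K_1=-0.4919+2.5260\,\bar x+\vartheta\bar x\,(31.795-100.795\,\bar x).$$

Rounding downwards, we obtain

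$$K_0-K_1\ge0.46-1.70\,\bar x+2.44\,\bar x^2,\qquad K_0+K_1\ge-0.53+2.42\,\bar x+2.38\,\bar x(1-\bar x).$$

The first quadratic has negative discriminant and is positive. The second is concave and positive at $\bar x=0.2$ and $\bar x=1$, so it is positive between them. For $\bar x\le0.2$, the stronger bound $Y\ge-3/8$ raises the estimate of $K_0$ by $23\times0.055\,(1-m)>0.67$, which again makes $K_0+K_1$ positive.

Thus $K_0>|K_1|\ge|K_1P|$, and $\Omega\ge0$. This proves (18). By (13), the vector in (12) carries exactly the fraction $w_1$, so the constant is optimal. ∎

### 4.3 Numerical illustration and scope

Published contact-interaction limits usually assume one operator at a time and resonances well above the probed energies. The following numbers are therefore illustrative.

1. *Dijets.* Ref. [1] quotes $\Lambda\ge21.8$ TeV. Take a color-singlet resonance whose width into $u_L\bar u_L$, summed over colors, is $\gamma M_R$. If it is a vector and the lightest state, (18) gives $M_V\ge24\sqrt\gamma$ TeV. If it has spin 2, (17) gives $M_R\ge28\sqrt\gamma$ TeV. Under assumptions 1–3, no cancellation among resonances can weaken the relation to $\Lambda$.

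2. *Top couplings.* The limits collected in Ref. [4] imply $3\mathcal F_4+2\mathcal F_5<2.6\times10^{-3}$. If each coefficient in (15) is at most $2\pi/\Lambda^2$ in size, (16) gives $|\mathcal F_1^{\psi^2}+\mathcal F_2^{\psi^2}|<0.26/\Lambda$. For the multi-top limit $\Lambda\ge1.5$ TeV of Ref. [1], this is about $0.17\ {\rm TeV}^{-1}$.

All four results hold at tree level. We have not treated the operators with field strengths or the custodial spurion, so the oblique bounds of Ref. [5] are complementary to ours. Result 3 is exact for the five quantities it involves, but the joint region of all 22 LECs remains to be determined.
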